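\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\scal}{\mathrm{scal}}

\title[Willmore minimizers in the unit sphere]{\textbf{Willmore minimizers in the unit sphere: products and isoparametric focal submanifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove two sharp lower bounds for the Willmore functional, both in arbitrary codimension. First, we establish the inequality of the generalized Willmore conjecture of Guo, Li and Wang, with its equality case, in every conformal class containing a product metric whose factors have dimension at least two. The result extends to a wider family of metrics, which we call split. Second, we show that every focal submanifold of an isoparametric hypersurface in a sphere is the unique absolute minimizer of the Willmore functional in its conformal class.
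\end{abstract}

\section{Introduction}

All manifolds in this paper are closed and connected, and $\omega_n$ is the volume of the unit sphere $S^n$. For an immersion $x:M^n\to S^N$, let $S$ be the squared norm of the second fundamental form and $H$ the length of the mean curvature vector. The \emph{Willmore functional}
$$W(x)=\int_M(S-nH^2)^{\frac n2}\,dv$$
is invariant under M\"obius transformations (\emph{cf.} \cite{Wa}), and its critical points are the \emph{Willmore submanifolds}.

Two families of examples come from isoparametric theory. The first consists of the Willmore tori
$$W_{m,n-m}=S^m\Big(\sqrt{\tfrac{n-m}n}\Big)\times S^{n-m}\Big(\sqrt{\tfrac mn}\Big)\subset S^{n+1}$$
of \cite{GLW} and their analogues with more factors \cite{Li}. The second consists of the focal submanifolds of isoparametric hypersurfaces. These were shown to be Willmore by Qian, Tang and Yan \cite{QTY} for four principal curvatures, following \cite{TY1}, and by Xie \cite{Xi} for six. We ask whether these critical points are minima.

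For the first family this is the \emph{generalized Willmore conjecture} of Guo, Li and Wang \cite{GLW}: every embedding into $S^{n+1}$ of a manifold homeomorphic to $S^m\times S^{n-m}$ satisfies
\begin{equation}\label{GLW}
W\ \ge\ W(W_{m,n-m})=(n-m)^{\frac m2}\,m^{\frac{n-m}2}\,\omega_m\,\omega_{n-m}.
\end{equation}
For $n=2$, Li and Yau \cite{LY} and Montiel and Ros \cite{MR} proved \eqref{GLW} for a range of conformal classes, and Marques and Neves \cite{MN} proved it in general. For higher codimension see \cite{W2}, and for flat $n$-tori see \cite{NWX}. Our first theorem is a result of Li--Yau type for every pair $(m,n-m)$ with $2\le m\le n-2$.

Call a metric $G$ on $M_1\times\dots\times M_k$ \emph{split} if slices in different directions are orthogonal and, for each $i$, the volume density induced on the $M_i$-slices does not depend on the other coordinates. The $M_i$-slices then share one volume $V_i$. Every product metric is split, but the metric of a slice may also vary arbitrarily with the other coordinates, provided its density stays fixed.

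\begin{thm}\label{thm1}
{\itshape Let $G$ be a split metric on $M^n=M_1^{n_1}\times\dots\times M_k^{n_k}$, where $k\ge2$ and all $n_i\ge2$. Then every conformal immersion $x:(M,G)\to S^N$ satisfies
\begin{equation}\label{main}
W(x)^{\frac2n}\ \ge\ (V_1\cdots V_k)^{\frac2n}\sum_{i=1}^k\frac{n_i(n-n_i)}{n}\Big(\frac{\omega_{n_i}}{V_i}\Big)^{\frac2{n_i}}.
\end{equation}
Equality holds if and only if $G$ is a product of round metrics and $x$ is M\"obius equivalent to the standard embedding of $S^{n_1}(r_1)\times\dots\times S^{n_k}(r_k)$ with $\sum r_i^2=1$. Consequently
\begin{equation}\label{main2}
W(x)\ \ge\ \prod_{i=1}^k(n-n_i)^{\frac{n_i}2}\,\omega_{n_i},
\end{equation}
with equality exactly for the standard products with $r_i^2=\frac{n-n_i}{(k-1)n}$.}
\end{thm}

\begin{rem}
(1) For $k=2$, \eqref{main2} is the conjectured bound \eqref{GLW}. No assumption is made on the codimension, on embeddedness, or on the topology and curvature of the factors.

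(2) The complement of a great $S^{N-q-1}$ in $S^N$ is conformal to $\mathbb H^{N-q}\times S^q$. Hence \eqref{GLW} holds for every rotational submanifold $K^m\times S^q$ with $m,q\ge2$ and an arbitrary profile $K$.

(3) The bound \eqref{main} is stable under perturbation of the metric, so \eqref{GLW} holds on an open set of conformal classes; see Corollary \ref{open}.

(4) We do not prove the full conjecture. General conformal classes and one-dimensional factors are not covered.
\end{rem}

We turn to the second family. An isoparametric hypersurface in $S^{d+1}$ has $g\in\{1,2,3,4,6\}$ distinct constant principal curvatures, whose multiplicities alternate between two numbers $m_1$ and $m_2$ \cite{Mu}. For $g=3,6$ one has $m_1=m_2$ \cite{Mu,Ab}. Its two focal submanifolds are minimal, with constant $S$ and codimensions $m_1+1$ and $m_2+1$. They are totally geodesic when $g\le2$.

\begin{thm}\label{thm2}
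{\itshape Let $\iota:M\to S^{d+1}$ be either focal submanifold of an isoparametric hypersurface with $g\ge3$, with its induced metric. Then every conformal immersion $x:M\to S^N$ satisfies
$$W(x)\ge W(\iota).$$
Equality holds if and only if $x$ is M\"obius equivalent to $\iota$, followed by a totally geodesic inclusion.}
\end{thm}

\begin{rem}
When $\lambda_1(M)=\dim M$, the inequality follows from the method of \cite{LY} and \cite{EI}. Tang and Yan \cite{TY2} and Tang, Xie and Yan \cite{TXY} established this eigenvalue identity in many cases, but it fails for infinitely many focal submanifolds (Remark \ref{small}). We show that $\iota$ is \emph{always} given by the first eigenfunctions of a suitable operator $\mathrm{div}(a\nabla\,\cdot\,)$. Weighting tangent directions unequally in a Willmore estimate goes back to \cite{MR}. Comparing spectra through tubes goes back to Muto \cite{Mt} and \cite{TY2}.
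\end{rem}

\section{Conformal immersions}

\subsection{Preliminaries}
Let $x:(M^n,G)\to S^N$ be a conformal immersion with $n\ge2$, and write its induced metric as $u^2G$. The quantities $S$ and $H$ refer to the induced metric, while derivatives and integrals are taken with respect to $G$. As in \cite{Wa}, we use the lift
$$Y=u^{-1}(1,x):M\to\R^{N+2}_1$$
to the light cone of Lorentz space. It is an isometric immersion of $(M,G)$, and M\"obius transformations act on it by Lorentz transformations.

Let $B=\nabla dY$ be its second fundamental form. Differentiating $\langle Y,Y\rangle=0$ twice gives
\begin{equation}\label{BY}
\langle B(X,X'),Y\rangle=-G(X,X').
\end{equation}
For an $r$-dimensional tangent subspace $E$, let $\HH_E=\frac1r\mathrm{tr}\,(B|_E)$, and let $B_E^\circ$ be the trace-free part of $B|_E$. For $E=TM$ we write $\HH$ and $B^\circ$, and we put
$$R=\langle\HH,\HH\rangle .$$
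By \eqref{BY}, the values of $B^\circ$ and $B_E^\circ$ and the differences $\HH_E-\HH_{E'}$ all lie in $Y^\perp$. On $Y^\perp$ the Lorentz product is positive semidefinite, with kernel $\R Y$. We write $|\cdot|$ for the resulting seminorm.

The Gauss equation gives
\begin{equation}\label{Gauss}
r(r-1)\langle\HH_E,\HH_E\rangle=\scal(E)+|B_E^\circ|^2,
\end{equation}
where $\scal(E)=\sum_{a\ne b}K(e_a,e_b)$ for an orthonormal basis of $E$, and $K$ is the sectional curvature of $G$.

\begin{lem}\label{basic}
\emph{The functions $R$ and $|B^\circ|$ do not change when $x$ is composed with a M\"obius transformation. Moreover,}
\begin{equation}\label{WR}
W(x)=\int_M|B^\circ|^n,\qquad \int_MR=\int_M\Big(u^2(1+H^2)+\frac{n-2}n|\nabla\log u|^2\Big).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Lorentz invariance. The normal vectors of $Y$ that lie in $Y^\perp$ are spanned by $Y$ and the vectors $(0,\xi)$ with $\xi$ normal to $x$. If $h$ is the second fundamental form of $x$, then $\langle B,(0,\xi)\rangle=u^{-1}\langle h,\xi\rangle$. Hence $|B^\circ|^2=u^2(S-nH^2)$, which gives the first formula.

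The metric $u^2G$ has scalar curvature $n(n-1)(1+H^2)-(S-nH^2)$. By \eqref{Gauss} and the conformal transformation law of scalar curvature,
$$R=u^2(1+H^2)+\frac2n\Delta\log u+\frac{n-2}n|\nabla\log u|^2 .$$
Integration gives the second formula.
\end{proof}

\subsection{Two lower bounds for the integral of $R$}
The first bound is the argument of \cite{LY,EI} with a weight inserted.

\begin{lem}\label{Hersch}
\emph{Let $a$ be a field of symmetric endomorphisms of $TM$ with constant trace $\tau>0$, and suppose that
\begin{equation}\label{P}
\int_M\langle a\nabla\phi,\nabla\phi\rangle\ge\tau\int_M\phi^2\qquad\text{whenever }\int_M\phi=0 .
\end{equation}
Then, after a M\"obius transformation of $x$,
$$\int_MR\ \ge\ \int_Mu^2\ \ge\ \Vol(M,G).$$
If the second inequality is an equality, then each coordinate of $x$ has mean zero and gives equality in \eqref{P}.}
\end{lem}

\begin{proof}
By Hersch's lemma (\emph{cf.} \cite{LY}) we may assume $\int_Mx=0$. The coordinates $x_A$ satisfy $\sum x_A^2=1$ and $\sum dx_A\otimes dx_A=u^2G$. Summing \eqref{P} over them gives $\tau\int u^2\ge\tau\Vol(M,G)$. The first inequality follows from \eqref{WR}.
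\end{proof}

The second bound is a form of the sharp $L^2$ Michael--Simon inequality; see the recent paper of Case and Mengesha \cite{CM}. For completeness we include a proof by the method of Frank and Lieb \cite{FL}.

\begin{lem}\label{Sob}
\emph{Every conformal immersion of $(M^n,G)$, $n\ge2$, satisfies}
$$\int_MR\ \ge\ \omega_n^{2/n}\,\Vol(M,G)^{1-2/n}.$$
\end{lem}

\begin{proof}
For $n=2$, by \eqref{WR}, this is the classical bound $4\pi$ for the integral of $1+H^2$ in the induced metric.

Let $n\ge3$ and fix $x$. By \eqref{Gauss}, $n(n-1)R$ is the sum of the scalar curvature and a term of conformal weight $-2$. Hence, for the metric $w^{4/(n-2)}G$, the ratio $\int R\,/\,\Vol^{1-2/n}$ equals
$$J(w)=\|w\|_{\frac{2n}{n-2}}^{-2}\int_M\Big(\frac4{n(n-2)}|\nabla w|^2+Rw^2\Big).$$
The quadratic form here is coercive, since $R=1+H^2$ in the induced metric.

Suppose that $\inf J<\omega_n^{2/n}$. This number is the Euclidean threshold for $J$, so by Aubin's theorem \cite{Au} the infimum is attained at a smooth positive function. Replace $G$ by the minimizing metric. Then $R$ is a positive constant, and we rescale so that $R\equiv1$. Thus $\Vol(M,G)<\omega_n$.

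For $\phi$ of mean zero, the second variation of $J$ at $w=1$ gives
$$\frac4{n(n-2)}\int|\nabla\phi|^2\ge\frac4{n-2}\int\phi^2 .$$
This is \eqref{P} with $a=I$. Since $\int R=\Vol(M,G)$, both inequalities of Lemma \ref{Hersch} are equalities. By \eqref{WR}, $H=0$ and $u\equiv1$. So $(M,G)$ is minimally and isometrically immersed in a unit sphere with volume less than $\omega_n$. This contradicts the monotonicity formula for the cone over $M$.
\end{proof}

\section{Split conformal classes}

\subsection{A pointwise identity}
Let $TM=E_1\oplus\dots\oplus E_k$ be any orthogonal decomposition, with $\dim E_i=n_i$. Write
$$\HH_i=\HH_{E_i},\qquad B_i^\circ=B_{E_i}^\circ,\qquad R_i=\langle\HH_i,\HH_i\rangle .$$
Choose an adapted orthonormal basis. For $i\ne j$, let $|B_{ij}|^2$ and $K_{ij}$ be the sums of $|B(e_a,e_b)|^2$ and of $K(e_a,e_b)$ over $e_a\in E_i$ and $e_b\in E_j$.

\begin{lem}\label{point}
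\begin{equation}\label{identity}
|B^\circ|^2=\sum_i\frac{n_i(n-n_i)}nR_i-\frac2n\sum_{i<j}K_{ij}+\sum_i|B_i^\circ|^2+\frac{2(n-1)}n\sum_{i<j}|B_{ij}|^2 .
\end{equation}
\end{lem}

\begin{proof}
Decomposing $B^\circ$ into blocks gives
$$|B^\circ|^2=\sum_i|B_i^\circ|^2+2\sum_{i<j}|B_{ij}|^2+\sum_in_i|\HH_i-\HH|^2 .$$
Since $n\HH=\sum n_i\HH_i$, the last sum equals
$$\frac1n\sum_{i<j}n_in_j\big(R_i+R_j-2\langle\HH_i,\HH_j\rangle\big).$$
By the Gauss equation, $n_in_j\langle\HH_i,\HH_j\rangle=K_{ij}+|B_{ij}|^2$. Substituting yields \eqref{identity}.
\end{proof}

\subsection{\emph{Proof of Theorem \ref{thm1}}}
Let $E_i$ be the distribution tangent to the $M_i$-slices. Vector fields lifted from the other factors are normal to these slices and preserve their volume density. Hence the slices are minimal in $(M,G)$. The distribution $E_i^\perp$ is integrable, and its leaves are minimal for the same reason.

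For two complementary orthogonal minimal foliations, Walczak's formula \cite{Wl} says that the mixed scalar curvature is minus the sum of the squared norms of their second fundamental forms. Denoting these forms by $b_i$ and $b_i'$, we obtain
\begin{equation}\label{mixed}
\sum_{j\ne i}K_{ij}=-|b_i|^2-|b_i'|^2\le0 .
\end{equation}
Together with \eqref{identity}, this gives
\begin{equation}\label{pointwise}
|B^\circ|^2\ge\sum_i\frac{n_i(n-n_i)}nR_i .
\end{equation}

The restriction of $Y$ to an $M_i$-slice is the lift of a conformal immersion of that slice. The slice is minimal in $M$, so its mean curvature vector in $\R^{N+2}_1$ is $\HH_i$. By Lemma \ref{Sob}, the mean value of $R_i$ over each slice is at least $(\omega_{n_i}/V_i)^{2/n_i}$.

The volume density of $M$ is the product of the densities of the slices. Fubini's theorem therefore gives the same bound for the mean value of $R_i$ over $M$. Now integrate \eqref{pointwise} and apply H\"older's inequality
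$$\int|B^\circ|^2\le W(x)^{2/n}(V_1\cdots V_k)^{1-2/n}.$$
This proves \eqref{main}. Inequality \eqref{main2} follows from the inequality of arithmetic and geometric means, applied with weights $n_i/n$ to the numbers $(n-n_i)(\omega_{n_i}/V_i)^{2/n_i}$.

\vspace{2mm}
It remains to discuss equality. For a standard product of round spheres, every step leading to \eqref{main} is an equality. Conversely, suppose that equality holds in \eqref{main}. Then all $b_i$ vanish, so $G$ is a product metric $\sum G_i$. Moreover $|B^\circ|$ is constant, and $|B_i^\circ|=|B_{ij}|=0$. The last condition means that
$$B=\sum_i\HH_i\,G_i+\beta\,Y$$
for a symmetric tensor $\beta$ that is trace-free on each $E_i$.

We claim that $\beta=0$. Take distinct unit vectors of an adapted basis, and use the Gauss equation, \eqref{BY}, and the vanishing of the mixed curvature components of a product.
\begin{itemize}
\item For $e_a\in E_i$ and $e_b\in E_j$ with $j\neq i$, we get $\beta_{aa}+\beta_{bb}=\langle\HH_i,\HH_j\rangle$. So the $\beta_{aa}$ agree on $E_i$, and hence vanish. This holds in every adapted basis, so $\beta|_{E_i}=0$.
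\item Choose in addition $e_c\in E_i$, which is possible because $n_i\ge2$. Then
$$0=\langle B_{ab},B_{cc}\rangle-\langle B_{ac},B_{bc}\rangle=-\beta_{ab}.$$
\end{itemize}

It follows that all sectional curvatures of $M_i$ at a point are equal to $R_i$. In particular $R_i$ is a function on $M_i$ alone. Since \eqref{pointwise} is an equality and $|B^\circ|$ is constant, each $R_i$ is constant, equal to $(\omega_{n_i}/V_i)^{2/n_i}$. Thus $M_i$ is a spherical space form with the volume of the corresponding round sphere. Hence $M_i=S^{n_i}(r_i)$, and we rescale $G$ so that $\sum r_i^2=1$.

The Hessian $B$ of $Y$ has no mixed part, so $Y$ is a sum of functions on the factors. Each summand has pure-trace Hessian. On a round sphere of dimension at least two, such a function is affine, by the Bochner formula. Therefore
$$Y=e+T(z_1,\dots,z_k),\qquad z_i\in S^{n_i}(r_i),$$
with $e$ constant and $T$ linear. The condition $\langle dY,dY\rangle=G$ makes $T$ isometric. The condition $\langle Y,Y\rangle=0$ then shows that $e$ is a unit timelike vector orthogonal to the image of $T$. After a Lorentz transformation, $Y=(1,z_1,\dots,z_k,0)$, which is the standard embedding.

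Finally, equality in \eqref{main2} requires in addition that the numbers $(n-n_i)r_i^{-2}$ all agree. \hfill$\square$

\subsection{Nearby conformal classes}

\begin{cor}\label{open}
\emph{Let $G_0$ be a split metric on $M_1\times M_2$ with $n_1,n_2\ge2$, let $\Lambda_0$ be the right side of \eqref{main}, and let $\delta>0$. There is a $C^2$-neighborhood of $G_0$ such that every immersion conformal to a metric in it, in any codimension, satisfies $W^{2/n}\ge\Lambda_0-\delta$.}

\emph{In particular, \eqref{GLW} holds strictly near $G_0$ unless the two numbers $(n-n_i)(\omega_{n_i}/V_i)^{2/n_i}$ coincide.}
\end{cor}

\begin{proof}
We write $o(1)$ for quantities that tend to zero as $G\to G_0$, uniformly in the point and in the immersion. Apply \eqref{identity} to $E_1\oplus E_1^\perp$. Its mixed scalar curvature is at most $o(1)$, by \eqref{mixed} for $G_0$.

By \eqref{Gauss}, $\langle\HH_E,\HH_E\rangle$ is uniformly bounded below. It changes by $o(1)(1+|B^\circ|^2)$ when $E=E_1^\perp$ is replaced by $E=E_2$, because $B_E^\circ$ depends only on $B^\circ$.

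The slices have mean curvature $o(1)$ in $M$. So the function $R$ of an $M_i$-slice, which we denote by $\tilde R_i$, equals $\langle\HH_{E_i},\HH_{E_i}\rangle+o(1)$. Hence
$$(1+o(1))|B^\circ|^2\ge\frac{n_1n_2}n(\tilde R_1+\tilde R_2)-o(1).$$
All volume densities change by factors $1+o(1)$, and the $\tilde R_i$ are uniformly bounded below. We may therefore apply Lemma \ref{Sob} on the slices and integrate as before.
\end{proof}

\section{Isoparametric foliations}

\subsection{Preliminaries}
We now let $M^n\subset S^{d+1}$ be a focal submanifold, with $g\ge3$ and induced metric $G$. Label the multiplicities so that $M$ has codimension $m_1+1$. Then $d=g(m_1+m_2)/2$. We use the following facts from \cite{Mu}; see also \cite{CR}.

For every unit normal $\xi$, the shape operator $A_\xi$ has the eigenvalues
$$\cot\theta_j,\qquad\theta_j=j\pi/g,\quad 1\le j\le g-1 .$$
The multiplicity $\mu_j$ is $m_2$ for odd $j$ and $m_1$ for even $j$. Let $\Pi_j(\xi)$ be the projection onto the $j$-th eigenspace.

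Off the two focal submanifolds, each point of the sphere is uniquely of the form
$$p=\cos t\;y+\sin t\;\xi,\qquad y\in M,\quad 0<t<\pi/g,$$
with $\xi$ a unit normal at $y$. In these coordinates the volume element is a constant multiple of $\rho(t)\,dt\,d\xi\,dy$, where
$$\rho(t)=\sin^{m_1}(gt/2)\,\cos^{m_2}(gt/2).$$

Each level $M_t$ is isoparametric, with unit normal $\nu=\partial_t$. Its principal spaces are the space $T_0$ tangent to the fibre over $y$, and the images $T_j$ of $\Pi_j(\xi)$. The principal curvature on $T_j$ is $\cot(\theta_j-t)$. All these distributions are totally geodesic in $M_t$. The differential of the projection $p\mapsto y$ vanishes on $T_0$ and on $\nu$, and on $T_j$ it is multiplication by
$$c_j(t)=\frac{\sin\theta_j}{\sin(\theta_j-t)} .$$

A \emph{linear function} on $M$ is the restriction of a linear form on $\R^{d+2}$. Linear functions have mean zero, since $M$ is minimal. We shall prove:

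\begin{prop}\label{first}
\emph{There is a field $a$ of symmetric endomorphisms of $TM$, with constant trace $\tau>0$, for which \eqref{P} holds, with equality only for linear functions.}
\end{prop}

\subsection{\emph{Proof of Theorem \ref{thm2}}, assuming Proposition \ref{first}}
Let $S_0$ be the constant value of $S$ for $\iota$. Then $\scal(TM)=n(n-1)-S_0$. By \eqref{Gauss} and Lemma \ref{Hersch},
$$\int_M|B^\circ|^2=\int_M\big(n(n-1)(R-1)+S_0\big)\ge S_0\Vol(M).$$
H\"older's inequality gives $W(x)\ge S_0^{n/2}\Vol(M)=W(\iota)$.

Suppose that equality holds. After a M\"obius transformation, the coordinates of $x$ are linear functions, so $x=T\iota$ for a linear map $T$. Then $\Delta x=-nx$, and $\Delta|x|^2=0$ gives $u\equiv1$.

Put $C=T^tT-I$. We have $\langle Cy,y\rangle=0$ for $y\in M$, and $\langle Cv,v\rangle=0$ for tangent vectors $v$. The first identity and its derivative show that $\zeta=Cy$ is a normal field of $M$. The second gives $\langle A_\zeta v,v\rangle=-\langle Cv,v\rangle=0$.

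Since $g\ge3$, no nonzero normal vector has vanishing shape operator. Hence $Cy=0$ on $M$. For the same reason $M$ lies in no hyperplane through the origin. So $C=0$, and $T$ is a linear isometry onto its image. \hfill$\square$

\subsection{Linear functions are eigenfunctions}
Let $a_j(y)$ be the average of $\Pi_j(\xi)$ over the unit normals at $y$. Its trace is $\mu_j$.

\begin{lem}\label{eigen}
\emph{For every linear function $\ell$ and every smooth function $\psi$ on $M$,}
$$\int_M\langle a_j\nabla\ell,\nabla\psi\rangle=\mu_j\int_M\ell\,\psi .$$
\end{lem}

\begin{proof}
Let $\ell=\langle w,\cdot\rangle$. On a fixed level $M_t$, consider the vector field $V=\Pi_j(\xi)w$. It is the gradient of $\langle w,p\rangle$ along the leaves of $T_j$. The other principal distributions are totally geodesic, so they contribute nothing to $\mathrm{div}\,V$. Therefore
$$\mathrm{div}\,V=\mu_j\big\langle w,-p+\cot(\theta_j-t)\,\nu\big\rangle=\mu_jc_j\,\langle w,-y+\cot\theta_j\,\xi\rangle .$$
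The derivative of $\psi(y)$ along $V$ is $c_j\langle\Pi_j\nabla\ell,\nabla\psi\rangle$. Integrate by parts over $M_t$. The term containing $\xi$ averages to zero on each fibre, and the lemma follows.
\end{proof}

\begin{rem}
For an orthonormal normal frame, $\sum_\alpha A_\alpha^2=(m_1+1)\sum_j\cot^2\theta_j\,a_j$, and $\mathrm{Ric}=(n-1)I-\sum_\alpha A_\alpha^2$. Lemma \ref{eigen} says that $\mathrm{div}(a_j\nabla\iota)=-\mu_j\iota$, whose normal part is $\langle a_j,A_\xi\rangle=0$. Hence $\langle\mathrm{Ric},A_\xi\rangle=0$. This is the criterion used in \cite{QTY}, so the Willmore property is recovered for all $g$ at once.
\end{rem}

\subsection{Comparison with the ambient sphere}
Put $U(t)=\sum_j\mu_jc_j(t)^2$.

\begin{lem}\label{compare}
\emph{Suppose that $U<b\sec^2(gt/2)+e$ on $(0,\pi/g)$, for constants $b>0$ and $e$. Let $\gamma>0$ solve $\frac{g^2}4\gamma(\gamma+m_2-1)=b$. If
\begin{equation}\label{Lambda}
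\Lambda:=b+e+\frac{g^2}4\gamma(m_1+1)\le2(d+2),
\end{equation}
then Proposition \ref{first} holds for $M$.}
\end{lem}

\begin{proof}
Let $\alpha(t)=\cos^\gamma(gt/2)$, and define
$$a=\sum_j\Big(\int_0^{\pi/g}\alpha^2c_j^2\rho\,dt\Big)a_j,\qquad\tau=\mathrm{tr}\,a=\int_0^{\pi/g}\alpha^2U\rho\,dt .$$
The integrals converge, because $2\gamma+m_2>1$. Direct differentiation gives
$$-\frac{(\rho\alpha')'}\rho+b\sec^2(gt/2)\,\alpha=\frac{g^2}4\gamma(\gamma+m_1+m_2)\,\alpha=(\Lambda-e)\,\alpha .$$
Multiply by $\alpha\rho$ and integrate. The boundary terms vanish, and we obtain
\begin{equation}\label{strict}
\int\alpha'^2\rho\,dt+\tau<\Lambda\int\alpha^2\rho\,dt\le2(d+2)\int\alpha^2\rho\,dt .
\end{equation}

Let $\psi\ne0$ be a smooth function on $M$ that is orthogonal to the constants and to the linear functions. Put $\Phi(p)=\alpha(t)\psi(y)$. This function is continuous on $S^{d+1}$ and smooth off the other focal submanifold, which has codimension at least two. Its gradient satisfies
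$$|\nabla\Phi|^2=\alpha'^2\psi^2+\alpha^2\sum_jc_j^2\,|\Pi_j\nabla\psi|^2,$$
which is integrable. Hence $\Phi\in H^1(S^{d+1})$.

The average of $p$ over the fibre above $y$ in $M_t$ is $\cos t\;y$. So $\Phi$ is orthogonal to the constants and to the linear functions of $S^{d+1}$. The next eigenvalue of $S^{d+1}$ is $2(d+2)$, and therefore
$$\int\alpha'^2\rho\,dt\int_M\psi^2+\int_M\langle a\nabla\psi,\nabla\psi\rangle\ge2(d+2)\int\alpha^2\rho\,dt\int_M\psi^2 .$$
By \eqref{strict}, $\int\langle a\nabla\psi,\nabla\psi\rangle>\tau\int\psi^2$.

A general function of mean zero has the form $\phi=\ell+\psi$, with $\ell$ linear and $\psi$ either as above or zero. Lemma \ref{eigen} gives
$$\int\langle a\nabla\phi,\nabla\phi\rangle=\tau\int\ell^2+\int\langle a\nabla\psi,\nabla\psi\rangle,$$
which proves the assertion.
\end{proof}

We now check \eqref{Lambda}. To bound $\gamma$, we use that $\gamma(\gamma+m_2-1)$ is increasing for $\gamma>0$.

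\subsubsection{\textbf{The case $g=3$.}}
Write $m=m_1=m_2$ and $s=\pi/3-t$. Then
$$U=\tfrac34m\big(\csc^2s+\csc^2(s+\tfrac\pi3)\big).$$
On $(0,\pi/3)$ we have $\sin\frac{3s}2<\frac32\sin s$ and $\sin^2(s+\frac\pi3)>\frac34$. So we may take $b=\frac{27}{16}m$ and $e=m$. Then $\gamma(\gamma+m-1)=\frac34m$, so $\gamma<1$, and
$$\Lambda<\tfrac{79}{16}m+\tfrac94<6m+4=2(d+2).$$

\subsubsection{\textbf{The case $g=6$.}}
Write $m=m_1=m_2$. The identity $\sum_{i=0}^2\csc^2(z+i\pi/3)=9\csc^23z$ gives
$$U=\tfrac94m\sec^23t+\tfrac34m\big[\sec^2t+\csc^2(\tfrac\pi3-t)+\csc^2(\tfrac\pi3+t)\big].$$
The bracket is even and strictly convex in $t$, and equals $19/3$ at $t=\pi/6$. So we may take $b=\frac94m$ and $e=\frac{19}4m$. Then $\gamma(\gamma+m-1)=m/4$, so $\gamma\le\frac12$, and
$$\Lambda\le7m+\tfrac92(m+1)\le12m+4=2(d+2).$$

\subsubsection{\textbf{The case $g=4$, $m_1\le2m_2+1$.}}
Here $U=2m_2\sec^22t+m_1\sec^2t$, and we may take $b=2m_2$ and $e=2m_1$. Then $\gamma(\gamma+m_2-1)=m_2/2$, so $\gamma<\frac34$, and
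$$\Lambda<5m_1+2m_2+3\le4(m_1+m_2+1)=2(d+2).$$

\vspace{2mm}
This leaves only the case $g=4$ with $m_1\ge2m_2+2$.

\section{Focal submanifolds of FKM-type}

\subsection{Reduction to a Clifford system}
Let $P_0,\dots,P_m$ be symmetric matrices on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}I$, and let $\Sigma$ be the set of sums $\sum s_iP_i$ with $\sum s_i^2=1$. Ferus, Karcher and M\"unzner \cite{FKM} associate with these data an isoparametric family with $g=4$ and multiplicities $(m,l-m-1)$. Its focal submanifold of codimension $l-m$ is
$$M_-=\{y\in S^{2l-1}:Py=y\text{ for some }P\in\Sigma\}.$$

Cecil, Chi and Jensen \cite{CCJ} proved that a family with $g=4$ and multiplicities $\mu\le\mu'$ is of FKM-type whenever $\mu'\ge2\mu-1$. This applies when $m_1\ge2m_2+2$. By the table in \cite{FKM}, the only FKM pair with $m\ge2(l-m-1)+2$ is $(6,1)$, and that family is congruent to the one with multiplicities $(1,6)$. In the remaining case we may therefore assume that $m=m_2$ and $M=M_-$.

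We recall the structure of $M_-$ from \cite{FKM}. Each $y\in M_-$ determines its $P\in\Sigma$. The fibre over $P$ is the unit sphere $S^{l-1}$ of the eigenspace $E_+(P)$. The horizontal space at $y$ is spanned by the vectors $Qy$ with $Q\in\Sigma$ and $Q\perp P$.

For such a $Q$, the orthogonal map $O_t=\exp(tQP)$ carries the fibre over $P$ isometrically onto the fibre over $\cos2t\,P+\sin2t\,Q$. On the fibre over $P$ it is given by
$$O_ty=\cos t\;y+\sin t\;Qy .$$
So $M_-$ is a Riemannian submersion over $S^m(\frac12)$, and its horizontal geodesics are great circles. The horizontal geodesic flow rotates the pair $(P,Q)$ and acts isometrically on the fibres. Hence it preserves the natural measure on the unit horizontal bundle.

\subsection{\emph{End of the proof of Proposition \ref{first}}}
Let $\Pi_H$ and $\Pi_V$ be the horizontal and vertical projections, with corresponding gradients $\nabla_H$ and $\nabla_V$. Put
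$$a=\frac1m\Pi_H+\frac1{l-1}\Pi_V,\qquad\tau=2 .$$
The antipodal map preserves $M_-$ and $a$. It therefore suffices to treat odd and even functions separately.

\vspace{2mm}
\noindent 1). \emph{Odd functions.}
An odd function $\phi$ has mean zero on every fibre and on every horizontal great circle. Apply the Poincar\'e inequality on the fibres. Apply Wirtinger's inequality on the circles, and average over the unit horizontal bundle. This gives
$$\int|\nabla_V\phi|^2\ge(l-1)\int\phi^2,\qquad\int|\nabla_H\phi|^2\ge m\int\phi^2,$$
and hence \eqref{P}.

If equality holds, then $\phi$ is linear on every fibre and on every horizontal great circle. Fix $P$. Since $\R^{2l}=E_+(P)\oplus E_+(-P)$, there is a linear function $\ell$ that agrees with $\phi$ on the fibres over $P$ and $-P$. Every point of $M_-$ lies on a circle $\cos t\;y+\sin t\;Qy$ with $y\in E_+(P)$ and $Qy\in E_+(-P)$. Hence $\phi=\ell$.

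\vspace{2mm}
\noindent 2). \emph{Even functions.}
Let $\phi$ be even with mean zero, and let $\bar\phi$ be its fibrewise average. On each fibre, $\phi-\bar\phi$ contains only spherical harmonics of degree at least two. Therefore
$$\int|\nabla_V\phi|^2\ge2l\int(\phi-\bar\phi)^2 .$$
The maps $O_t$ show that each derivative of $\bar\phi$ is the fibrewise average of the corresponding horizontal derivative of $\phi$. The first eigenvalue of $S^m(\frac12)$ is $4m$, so
$$\int|\nabla_H\phi|^2\ge\int|\nabla\bar\phi|^2\ge4m\int\bar\phi^2 .$$
It follows that
$$\int\langle a\nabla\phi,\nabla\phi\rangle\ge4\int\bar\phi^2+\frac{2l}{l-1}\int(\phi-\bar\phi)^2,$$
which exceeds $2\int\phi^2$ unless $\phi=0$.

This proves Proposition \ref{first}, and with it Theorem \ref{thm2}. \hfill$\square$

\begin{rem}\label{small}
Functions pulled back from $S^m(\frac12)$ show that $\lambda_1(M_-)\le4m$. This is smaller than $\dim M_-=l+m-1$ as soon as $l>3m+1$. For these focal submanifolds, \eqref{P} fails with $a=I$, so the weight is needed.
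\end{rem}

\end{document}
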